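\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\FT}{\mathsf{FT}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{Quantum advantage in constant-temperature Gibbs sampling\\ at bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Known proofs of quantum advantage in constant-temperature Gibbs sampling either let the number of interactions per qubit grow with the system, or exclude only classical samplers with exponentially small error. We remove both restrictions. For every fixed temperature we construct commuting Hamiltonians of bounded locality, degree and interaction strength whose Gibbs states cannot be sampled classically in polynomial time, even within total variation distance $1-1/\poly(n)$, unless factoring is easy. Under the Davies generator with single-qubit Pauli jumps, these systems reach their Gibbs states in time $O(n\log n)$ from infinite temperature, and from almost every (though not every) initial state. The main step is to show that thermal relaxation can execute a fault-tolerant quantum circuit, whose output then selects the equilibrium phase.
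\end{abstract}

\section{Introduction}

A system with Hamiltonian $H$ that is weakly coupled to a bath at inverse temperature $\beta$ relaxes towards the Gibbs state $\rho_\beta\propto e^{-\beta H}$. The standard model of this process is the Davies generator \cite{Dav74}. Bergamaschi, Chen and Liu \cite{BCL24} showed that it can outperform classical computers. They gave commuting $O(1)$-local Hamiltonians that thermalize quickly at constant $\beta$, and whose Gibbs states are hard to sample within a small constant total variation distance. Their proof assumes an average-case $\#\mathsf P$-hardness conjecture and that the polynomial hierarchy does not collapse.

In those Hamiltonians, and in the $6$-local ones of Rajakumar and Watson \cite{RW24}, some qubits lie in $\Theta(\log n)$ terms. These terms suppress the thermal error on the computational qubits to $1/\poly(n)$. The energy available to one qubit is therefore unbounded in units of the temperature. At bounded degree, an advantage was known only against samplers with exponentially small error \cite{RW24}. Nelson et al.\ \cite{NRYZG26} list approximate sampling at constant locality, degree and temperature as an open problem. We solve it, under a standard assumption.

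\begin{theorem}[Main result]\label{thm:main}
Fix $\beta>0$. There is a randomized algorithm that, given an $m$-bit integer and $\eps\in(0,1)$, runs in time $\poly(m/\eps)$ and outputs a commuting Hamiltonian $H$ on $n$ qubits. Each term acts on $O(1)$ qubits and has norm $O(1/\beta)$, and each qubit lies in $O(1)$ terms. The Gibbs state has two properties.
\begin{enumerate}
\item \emph{Thermalizing.} With probability at least $1-\eps$ over $H$, the Davies generator with single-qubit Pauli jumps takes the maximally mixed state to within trace distance $\eps$ of $\rho_\beta$ in time $O(n\log n)$. It does the same for all but an $\eps$ fraction of the states in any orthonormal basis. A quantum computer can simulate the process in polynomial time.
\item \emph{Classically Intractable.} With probability $1-2^{-n^{\Omega(1)}}$, a sample from $\bra x\rho_\beta\ket x$ can be efficiently decoded into the prime factorization of the integer. So, unless factoring has a polynomial-time randomized classical algorithm, no such algorithm samples this distribution within total variation distance $1-1/\poly(n)$.
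\end{enumerate}
\end{theorem}

The advantage is verifiable, since the factors can be multiplied. The general version, Theorem~\ref{thm:general}, covers every $\mathsf{NP}$ search problem with unique witnesses that a quantum computer can solve.

The convergence guarantee is weaker than that of \cite{BCL24}, which is time $n^{o(1)}$ from every initial state. Ours concerns typical initial states. This is unavoidable for our Hamiltonians, although any state can be handled by heating it first (Remarks~\ref{rem:worst} and~\ref{rem:heat}). Our constants are very large, and the interaction graph is not a lattice.

\paragraph{Our approach.}
Earlier constructions store a noisy computation in the Gibbs state. We store only its answer, and use the following idea.
\begin{quote}\centering\emph{The equilibrium state only has to check a solution. The work of finding it can be done on the way to equilibrium, with the free energy of the initial state.}\end{quote}
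The Hamiltonian contains a classical \emph{memory} whose equilibrium phase encodes the factorization. It also contains a \emph{processor} and a \emph{clock}, which run Shor's algorithm \cite{Sho97} as they cool. The proof has two main parts.
\begin{enumerate}
\item \textbf{Fault-tolerant computation by relaxation.} A fixed commuting Hamiltonian, in contact with a single bath, executes a quantum circuit with local stochastic faults and writes the result into the memory.
\item \textbf{Mixing within the equilibrium phase.} Once the memory is written, the entire system, including the spent processor, converges to $\rho_\beta$ in trace distance.
\end{enumerate}

\subsection{Related work}

\paragraph{Complexity of Gibbs states.}
The table compares the constant-temperature results. The error column gives the sampling error that is shown to be classically unattainable.
\begin{center}\small
\begin{tabular}{llllll}
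\hline
 & Locality & Degree & Error & Assumption & Initial state\\ \hline
\cite{BCL24} & $O(1)$ & $\Theta(\log n)$ & small constant & $\mathsf{PH}$, average-case conjecture & any\\
\cite{RW24} & $6$ & $\Theta(\log n)$ & small constant & $\mathsf{PH}$, average-case conjecture & any\\
\cite{RW24} & $5$, in 3D & $O(1)$ & $2^{-\Theta(n)}$ & $\mathsf{PH}$ & any\\
This work & $O(1)$ & $O(1)$ & $1-1/\poly(n)$ & factoring & typical\\ \hline
\end{tabular}
\end{center}
At bounded degree, sampling is classically easy when $\beta$ times the interaction strength is small \cite{YL23,BLMT24}. The norm $O(1/\beta)$ in Theorem~\ref{thm:main} therefore has the right order. At $\beta=\poly(n)$, Gibbs samplers are universal for quantum computation \cite{RFA24}. Hardness alone is known at constant temperature, even for classical spins \cite{Sly10}, and Crosson, Bacon and Brown \cite{CBB10} embed classical verification in a Gibbs state. Our memory is in that spirit. What those results lack is a process that reaches the hard state.

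\paragraph{Autonomous computation.}
Computation by biased thermal motion goes back to Bennett \cite{Ben82}. Engineered dissipation is universal \cite{VWC09}, and D\"unnweber, Styliaris and Trivedi \cite{DST26} give a fault-tolerant dissipative automaton. They ask whether Hamiltonians under thermal noise can also compute autonomously. Section~\ref{sec:processor} shows that they can on graphs of bounded degree. Our gates use gate teleportation \cite{GC99} by exchanging Hamiltonian terms, as in adiabatic gate teleportation \cite{BF09}. The arrangement of Choi states and Bell projections is also the one behind \cite{ABN24}.

\paragraph{Mixing within a phase.}
Fast convergence from a suitable start, despite slow worst-case mixing, is known for the low-temperature Ising model \cite{GS22}. Our coupling argument borrows from information percolation \cite{LS16}. We pass to the quantum dynamics through the commutator formula for its Dirichlet form \cite{CM17}.

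\subsection{Our Contributions}

A qubit on which all terms are diagonal is a \emph{spin}. Each of our spins has a target value, and a spin with the other value is a \emph{defect}. The spins of the clock and the memory are grouped into large blocks, and the targets of the memory blocks spell out the solution. Let $\delta=10^{-4}$. Let $\Omega$ be the set of spin configurations with defect density at most $\delta$ in every block, and define $\Omega^\circ$ in the same way with $\delta/2$.

\subsubsection{Reaching the equilibrium phase}

\begin{lemma}[Arrival]\label{lem:arrival}
There is a time $s_1=O(n)$ with the following property, for any prescribed $s_2=O(n\log n)$. Start the Davies dynamics in the maximally mixed state. Except with probability $O(\eps)$ over $H$ and the dynamics, the spins lie in $\Omega^\circ$ throughout $[s_1,s_2]$.
\end{lemma}

\subsubsection{Equilibrating within the phase}

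\begin{lemma}[Concentration]\label{lem:static}
In the Gibbs state, the spins lie in $\Omega$ with probability $1-2^{-n^{\Omega(1)}}$.
\end{lemma}

Let $\sigma$ be $\rho_\beta$ conditioned on $\Omega$. Let $\cL^\Omega$ be the Davies generator with the jumps that leave $\Omega$ removed.

\begin{lemma}[Restricted mixing]\label{lem:mixing}
In time $O(n\log n)$, the generator $\cL^\Omega$ takes every state that is diagonal in the spins and supported on $\Omega$ to within trace distance $2^{-n}$ of $\sigma$.
\end{lemma}

\subsection{Discussion}

Our method leaves two natural questions open.

\begin{question}[Worst-case mixing]
Can a bounded-degree Hamiltonian at constant temperature mix in polynomial time from every initial state, and be hard to sample within constant total variation distance?
\end{question}

Remark~\ref{rem:worst} shows that the hardness could not come from spins with efficiently computable weights, as it does here.

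\begin{question}[Lattices]
Does Theorem~\ref{thm:main} hold on a lattice of fixed dimension?
\end{question}

Our clock stores free energy in a metastable phase, and uses expansion to keep that phase from decaying early.

\section{Technical Overview}

\subsection{The Davies generator}

Let $\Pi_E$ be the spectral projectors of $H$. For a single-qubit Pauli operator $P$, let $P_\nu=\sum_E\Pi_{E+\nu}P\Pi_E$ be the part of $P$ that raises the energy by $\nu$. We use
\begin{equation}\label{eq:davies}
\cL[\rho]=\frac12\sum_{v=1}^n\ \sum_{P\in\{X_v,Y_v,Z_v\}}\ \sum_\nu\gamma(\nu)\Big(P_\nu\rho P_\nu^\dagger-\tfrac12\{P_\nu^\dagger P_\nu,\rho\}\Big),
\qquad \gamma(\nu)=\frac1{1+e^{\beta\nu}}.
\end{equation}
The bath coupling is thus independent of the instance. Since $H$ is commuting, $P_\nu$ depends only on the terms that involve $v$, and there are $O(1)$ frequencies $\nu$, all bounded. We set $\beta=1$ from now on. Dividing $H$ by $\beta$ gives the general case.

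\subsection{Computing by relaxation}

Each gate has a control spin. While it is off, the Hamiltonian holds the gate's qubits in an encoded Choi state of the gate. While it is on, the Hamiltonian favors Bell pairs between the gate's inputs and the incoming data. The bath can flip the control cheaply only if the Bell measurement has the right outcome, so the flip teleports the data through the gate.

The controls are driven by a front that travels through a chain of blocks of clock spins. Each control is coupled to a few randomly placed clock spins, so that timing errors are nearly independent.

Detailed balance causes two difficulties. First, the processor acts back on the clock. We trap the true clock between two monotone processes that do not see the processor. Second, jump rates depend on the quantum data, so a trajectory with few faults may still postselect. We therefore track supports of states, and use linearity only once, at the end.

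\subsection{The equilibrium phase}

The memory enforces a smooth and strong PCP. As a result, the energy grows linearly in the number of defects, which gives Lemma~\ref{lem:static}. Inside $\Omega$, expansion makes clusters of defects shrink. This gives fast mixing for an auxiliary chain of local resets, and a comparison of Dirichlet forms transfers its gap to $\cL^\Omega$.

\subsection{Parameters}

Put $\eta=\delta/100$. We choose constants $p,\ q,\ 1/L,\ \kappa,\ 1/d,\ 1/J$ in this order, each small enough in terms of the earlier ones, with $L$ even. The memory block size $M\ge m/\eps$ is a large polynomial in $m/\eps$, and $n=\poly(M)$. A quantity is \emph{negligible} if it is at most $\poly(M)e^{-\Omega(M)}$.

Each block of spins has even size and carries a simple $d$-regular graph whose nontrivial normalized eigenvalues are at most $\lambda=3/\sqrt d$ in absolute value. Such graphs can be built in polynomial time for all large even sizes \cite{Alo21}. Write $\bar x_u$ for the average of $x$ over the neighbors of $u$. If $x$ is the indicator of a set $A$ of density $\mu$, then
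\begin{equation}\label{eq:exp1}
\textstyle\sum_u(\bar x_u-\mu)^2\le\lambda^2|A|.
\end{equation}
Hence $\sum_u\bar x_u^2\le(\lambda^2+\mu)|A|$. Since $\lambda^2\le\delta$, this gives
\begin{equation}\label{eq:exp2}
\#\{u:\bar x_u>1/10\}\le|A|/20\qquad\text{whenever }\mu\le4\delta.
\end{equation}

\subsection{Organization}

\noindent\textbf{Construction.} Section~\ref{sec:ft} builds the circuit, and Section~\ref{sec:ham} the Hamiltonian.

\noindent\textbf{Dynamics.} Sections~\ref{sec:clock} and~\ref{sec:processor} prove Lemma~\ref{lem:arrival}.

\noindent\textbf{Equilibrium.} Section~\ref{sec:gibbs} proves Lemmas~\ref{lem:static} and~\ref{lem:mixing}. Section~\ref{sec:final} deduces the main result.

\section{Fault Tolerance with Classical Output}\label{sec:ft}

Our circuits are layered and have no measurements. A gate is either a preparation of $\ket0$, or a unitary on at most three qubits from a fixed finite set that contains the identity. The inputs of layer $t$ are wires leaving layer $t-1$. A wire that is not continued is \emph{dangling}.

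For a set $F$ of gates, the \emph{$F$-faulty circuit} replaces each gate of $F$ by the channel that discards its inputs and outputs the maximally mixed state. Let $\varrho_t(F)$ be its state on the wires leaving layer $t$. A random set $F$ is \emph{$p$-local stochastic} if $\Pr[S\subseteq F]\le p^{|S|}$ for every $S$.

\begin{lemma}\label{lem:ft}
Suppose a quantum circuit outputs $w\in\{0,1\}^K$ with probability at least $1-\eps/2$. One can efficiently construct a circuit $\tilde C$ with layers numbered $3,\dots,D$, whose last layer consists of $K$ groups of $M$ one-qubit identity gates. Each of these feeds a terminal node in layer $D+1$, called a \emph{reader}. There are a layer $t_0<D$, a projector $Q$ on the dangling wires of layer $t_0$, and a family of \emph{benign} sets of gates and readers, with the following properties.
\begin{enumerate}
\item A $p$-local stochastic set is benign except with probability $O(\eps)$.
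\item If $F$ is benign, then $\|(1-Q)\phi\|^2\le\eps\|\phi\|^2$ for every $\phi$ in the support of $\varrho_{t_0}(F)$.
\item If $F$ is benign, there is a set $E(F)$ of at most $\eta M$ outputs per group, which contains those whose last gate or reader is in $F$. If $Q$ is applied after layer $t_0$ of the $F$-faulty circuit, every output of group $i$ outside $E(F)$ is in the state $\ket{w_i}$.
\end{enumerate}
\end{lemma}

We use level reduction for extended rectangles \cite{AGP06,Got10}, with measurement-free gadgets over the Clifford and Toffoli gates \cite{AB08}; see also \cite{DST26}.

\begin{fact}[Level reduction]\label{fact:level}
There are a finite universal gate set, a constant $c$, and a code of constant size with the following properties. A code block factors into a logical qubit and a syndrome, and a constant-size circuit $\Dec$ discards the syndrome. Every circuit $C$ has an encoded version $\FT(C)$ over the same gate set, in which each gate becomes a gadget of fixed depth and bounded size. Each set $F$ of gates of $\FT(C)$ determines a set $F'$ of gates of $C$ such that:
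\begin{enumerate}
\item[(a)] $\FT(C)$ with arbitrary faults at $F$, followed by noiseless $\Dec$ on its outputs, acts as $C$ with some, possibly correlated, faults at $F'$;
\item[(b)] if $F$ is $p$-local stochastic, then $F'$ is $cp^2$-local stochastic.
\end{enumerate}
\end{fact}

The Kraus operators of the completely depolarizing channel span all operators. So the output in (a) is supported within the support of the output of the $F'$-faulty circuit. Completely positive maps preserve such inclusions.

\begin{proof}[Proof of Lemma~\ref{lem:ft}]
We decode one level at a time, as in \cite{KL96}. Let $C_0$ run the given circuit unitarily, compiled so that its error is at most $\eps$, and then copy each answer bit onto $M$ fresh qubits. Regard all of its qubits as outputs, so that it prepares a pure state $\psi$. Let $C_{j+1}$ be $\FT(C_j)$ followed by $\Dec$ on the blocks that carry the copies. The other outputs stay encoded.

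Let $\tilde C$ be $C_k$ followed by the identity gates and readers, which we count as part of the last decoders. The circuit $\FT^k(C_0)$ is an initial segment of $\tilde C$, and $t_0$ is its last layer. Let $Q$ project onto the states in which the original answer register decodes to $w$ under $k$ rounds of noiseless $\Dec$.

Put $F_k=F$ and $F_j=(F_{j+1}\cap\FT(C_j))'$. For $0\le i<k$, let $E_i$ be the set of copies whose last decoder in $C_{k-i}$ meets $F_{k-i}$. Put $E(F)=\bigcup_iE_i$. Call $F$ benign if:
\begin{enumerate}
\item[(i)] $F_0$ is empty;
\item[(ii)] the $k$-fold reduction of $F\cap\FT^k(C_0)$ is empty;
\item[(iii)] each $E_i$ has at most $2^{-i-1}\eta M$ elements in each group.
\end{enumerate}

Let $F$ be $p$-local stochastic. Then $F_{k-i}$ is $p_i$-local stochastic with $p_i=(cp)^{2^i}/c$, and $E_i$ is $c'p_i$-local stochastic for a constant $c'$. For a suitable $k=O(\log\log(|C_0|/\eps))$, conditions (i) and (ii) fail with probability at most $\eps$. Let $a$ be the least integer above $2^{-i-1}\eta M$. For small $p$, condition (iii) fails for a given $i$ and group with probability at most
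\[
\binom Ma(c'p_i)^a\le\big(e\,c'p_i2^{i+1}/\eta\big)^a\le e^{-2^{i+1}a}\le e^{-\eta M}.
\]
This proves item 1.

By (ii), every vector in the support of $\varrho_{t_0}(F)$ is the logical state $\psi$ tensored with some other vector. This proves item 2.

For item 3, note that the output of a faulty decoder is supported within that of a noiseless decoder followed by complete depolarization. Apply Fact~\ref{fact:level}(a) $k$ times and use (i). After noiseless decoding of the outputs that stayed encoded, the final state is supported within the support of $\psi$ with the copies in $E(F)$ depolarized. On that subspace, the copies outside $E(F)$ agree with the answer register, which $Q$ sets to $w$.
\end{proof}

\section{The Hamiltonian}\label{sec:ham}

The Hamiltonian is $H=H_{\rm mem}+H_{\rm clock}+H_{\rm proc}$. We define its parts and then describe its trajectories.

\subsection{The memory}

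\begin{fact}[Smooth and strong canonical PCPs, \cite{Par20}]\label{fact:pcp}
For every $\mathsf{NP}$ relation there are $\alpha\in(0,1]$ and a polynomial-time map from instances to lists of Boolean constraints of bounded arity, with the following properties. All variables occur in the same number $r$ of constraints. Satisfying assignments are in bijection with witnesses, efficiently in both directions. An assignment at Hamming distance $h$ from the satisfying ones violates at least $\alpha rh$ constraints.
\end{fact}

Fix an instance with a unique witness that a quantum computer can find. Its constraints have a unique solution $w\in\{0,1\}^K$, and we apply Lemma~\ref{lem:ft} to a circuit that computes $w$. Neither that circuit nor $H$ is built using $w$.

Take $M$ divisible by $2r$. For each variable $i$ there is a block of $M$ spins $y_{i,u}$, with target $w_i$. Make $M/r$ copies of each constraint, and attach them so that each spin lies in exactly one copy. Let
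\[
H_{\rm mem}=J\cdot\#\{\text{violated copies}\}+\frac{8J}d\cdot\#\{\text{edges inside blocks with unequal ends}\}.
\]

\begin{claim}\label{cl:mem}
$H_{\rm mem}$ is at least $\alpha J$ times the number of memory defects. One flip changes it by at most $9J$. If at most a tenth of the neighbors of a spin are defects, $H_{\rm mem}$ favors its target value by at least $5J$.
\end{claim}

\begin{proof}
Suppose the block majorities are at distance $h$ from $w$, and $a$ spins disagree with their block's majority. At least $\alpha Mh-a$ copies are violated. At least $(1-\lambda)da/2\ge da/4$ edges have unequal ends. So $H_{\rm mem}\ge J(\alpha Mh+a)$, while there are at most $Mh+a$ defects. The other statements follow from $8+1=9$ and $8(0.9-0.1)-1>5$.
\end{proof}

\subsection{The clock}

The clock has $T=(5D+11)L$ blocks of $N$ spins $x_{b,u}$, all with target $1$. All blocks use the same graph, and we put $x_0\equiv1$. With $B=O(J)$ as fixed below, let
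\[
H_{\rm clock}=10B\sum_{b,u}\Big[x_{b,u}-20\,x_{b,u}(\bar x_{b-1,u}-0.8)_+-2(\bar x_{b,u}-0.6)_+\Big]+2B\sum_{b,u}\zeta_{b,u}x_{b,u}.
\]

The numbers $\zeta_{b,u}$ come from the only random choice in $H$, which we call the \emph{layout}. Let $R$ be the total number of gates and readers. Order each block uniformly and independently at random, and pick one uniform integer $k\in[N/3,2N/3]$. In every block, set $\zeta=-1$ on the first $k$ spins, $\zeta=0$ on the next $R$, and $\zeta=+1$ on the rest.

The spins with $\zeta=0$ are \emph{taps}. The taps in block $(j+1)L+L/2$ have \emph{rank} $j$. Put $s_1=4T+L$, and take an even $N\ge15RTs_1/\eps$ of polynomial size.

\subsection{The processor}

Each gate or reader $g$ has a spin $c_g$, its \emph{pointer}, and we say that $g$ is on if $c_g=1$. The target is $1$ for gates and $0$ for readers. A gate also owns one \emph{port} for each of its input and output wires. A port is a block of the five-qubit code, viewed as a syndrome register tensored with a logical qubit. Every single-qubit Pauli shifts the syndrome by a fixed nonzero amount.

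\paragraph{Cells.}
The pointer values partition the ports into \emph{active cells} of four kinds. Each kind has a list of subspaces, called levels, one of which is the ground level. Ground levels have trivial syndromes. Let $\ket\Phi$ denote Bell pairs.
\begin{itemize}
\item If a gate $g$ is off, its ports form a \emph{gate cell}. The levels are one-dimensional. Each is given by the syndromes and a logical state $(P\otimes U_g)\ket\Phi$, where $P$ is a Pauli string on the inputs, and $P=1$ in the ground level. For a preparation the logical states are $\ket0$, which is the ground level, and $\ket1$.
\item If a wire joins two gates that are on, its two ports form a \emph{wire cell}. A level is given by the syndromes and a logical Bell state, which is $\ket\Phi$ in the ground level.
\item If an output gate and its reader are both on, the output port is a \emph{read cell}. A level is given by the syndrome and a logical value $a\in\{0,1\}$.
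\item Every other port is an \emph{idle cell}. A level is given by the syndrome alone.
\end{itemize}

Ground levels have energy $0$. The other levels of gate, wire and idle cells have energies $20J\cdot2^i$ with bounded integers $i\ge0$, as do the nontrivial syndromes of read cells. No exponent is used twice in one cell, or by two cells whose terms share a qubit. A greedy coloring achieves this. The read cell of output $(i,u)$ has an extra energy $10J$ when $a\ne y_{i,u}$.

In gate and idle cells we also fix the order of the energies. Join two levels if some single-qubit Pauli has a nonzero matrix element between them. This graph is connected, and we order the levels by their distance from the ground level. Then every excited level has a transition to a lower one.

Each possible cell contributes one term: its energy operator times the projector onto the pointer values that make it active. Different cells that share a port are never active together. Hence all terms commute.

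\paragraph{Fields.}
Let $B$ be $J$ plus the largest sum of norms of cell terms involving one qubit. Each $g$ in layer $t$ has its own taps $a_0,a_1,a_3$ of ranks $5t,5t+1,5t+3$. It contributes a term $c_gf_g$, with field
\[
f_g=\begin{cases}B-(B-J)a_0-2Ja_1-(B-J)a_3&\text{for a gate},\\ B-2Ba_0+2Ba_3&\text{for a reader}.\end{cases}
\]
As the taps turn on in order, the field of a gate passes through $B,J,-J,-B$. The field of a reader passes through $B,-B,B$. The cell terms and field terms make up $H_{\rm proc}$. The locality, degree and norms of $H$ are all bounded by constants.

\subsection{Trajectories}

A \emph{label} consists of a spin configuration and a level for each active cell. The corresponding \emph{label spaces} decompose the Hilbert space.

\begin{claim}\label{cl:labels}
Each $P_\nu$ maps a label space into a single label space, and $P_\nu^\dagger P_\nu$ preserves each label space. On a label space, $P_\nu^\dagger P_\nu$ is a scalar in each of these cases:
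\begin{enumerate}
\item[(a)] $P$ acts on a port, a memory spin or a clock spin;
\item[(b)] $P$ turns off a unitary gate whose predecessors are all on;
\item[(c)] $P$ turns on a unitary gate whose successors are all off.
\end{enumerate}
If $P$ flips the pointer of a preparation or a reader, then $P_\nu^\dagger P_\nu$ is a scalar or a diagonal operator on one logical qubit of the incident wire.
\end{claim}

\begin{proof}
The old label and $P$ determine the new spins. Then $\nu$ determines the total energy of the affected cells, which determines their levels by the choice of exponents. Since $P_\nu^\dagger=P_{-\nu}$, the operator $P_\nu^\dagger P_\nu$ also maps a label space into a single one. It is positive, so that space is the original one.

In case (a), the affected level is one-dimensional or the new label is determined by $P$. In cases (b) and (c), the logical qubits of the gate's input ports are halves of maximally entangled states. So they are maximally mixed, and uncorrelated with the qubits with which they are jointly measured. The measurement basis is maximally entangled, so all logical outcomes are equally likely in every state of the label space. In the last case, the flip at most measures one idle logical qubit in the computational basis.
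\end{proof}

We use the quantum-jump unravelling of \eqref{eq:davies}. The maximally mixed state is a mixture of unit vectors in label spaces, and by Claim~\ref{cl:labels} every trajectory then has a label at all times. On such states, $Z$ on a spin does nothing, and $X$ and $Y$ have the same effect.

We therefore give each spin one jump $X$, which rings at rate $1$. Each port qubit has three jumps, which ring at rate $1/2$. The rings are independent Poisson processes, and each ring carries an independent uniform \emph{mark} in $[0,1]$. At a ring of $P$ in the state $\phi$, the operator $P_\nu$ is applied with probability $\gamma(\nu)\|P_\nu\phi\|^2$. Between jumps the state evolves under the no-jump generator, a linear combination of the $P_\nu^\dagger P_\nu$. The state is always renormalized.

The marks decide the jumps as follows. A clock spin is set to $1$ if its mark is below $\gamma(\nu)$, where $\nu$ is the energy of the value $1$ minus that of the value $0$, and to $0$ otherwise. For the other qubits, we assign the outcomes with $\nu<0$ to the left end of $[0,1]$. We assign the \emph{steep} outcomes, those with $\nu\ge J$, to the right end. A steep jump then needs a \emph{hot} mark, meaning one above $1-e^{-J}$.

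A mark is \emph{cold} if it is below a constant $c_0\le1/128$, independent of $J$. We take $c_0$ so small that every excited level of a gate or idle cell has a Pauli whose cold marks lower the energy.

A spin is \emph{pushed} to a value if every flip towards that value lowers the energy by at least $J$, and every flip away from it is steep.

\begin{claim}[Drift]\label{cl:drift}
Fix a set $V$ of at least $M$ spins. Except with negligible probability, the following holds for both values $a$, all $\vartheta\in[0,1]$ and all $s\le s'\le s_2$. Suppose that at each time in $(s,s')$, all but a fraction $\vartheta$ of $V$ is pushed to $a$. Then the fraction $\varphi$ of spins different from $a$ satisfies
\[
\varphi(s')\le e^{-(s'-s)}\varphi(s)+\vartheta+\kappa,
\]
and at most $\big(\vartheta(s'-s)+\kappa\lceil s'-s\rceil\big)|V|$ flips away from $a$ occur in this interval.
\end{claim}

\begin{proof}
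The numbers of flips in each direction are counting processes of intensity at most $|V|$. Apply the exponential martingale inequality and a union bound over unit intervals. Except with negligible probability, each process is within $\kappa|V|/20$ of its compensator on every interval of length at most $1$.

Under the hypothesis, flips away from $a$ have intensity at most $(\vartheta+e^{-J})|V|$, and the drift of $\varphi$ is at most $-\varphi+\vartheta+e^{-J}$. Integrate this inequality. By integration by parts, the exponentially weighted martingale term is at most $\kappa/2$. Finally, $e^{-J}\le\kappa/2$.
\end{proof}

\section{The Clock Keeps Time}\label{sec:clock}

Let $\omega$ denote the layout, the initial clock configuration, and the rings and marks of the clock.

\begin{lemma}\label{lem:clock}
There are consecutive time windows $I_0,I_1,\dots$ and a set of \emph{flagged} pairs (tap, window), both determined by $\omega$, with the following properties.
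\begin{enumerate}
\item Any $\ell$ pairs with distinct taps are all flagged with probability at most $q^\ell$.
\item Outside a set of $\omega$ of probability $O(\eps)$, the following hold up to time $s_2$, whatever the pointers do.
\begin{enumerate}
\item Every window has length in $[L/5,4L]$, and $I_{5D+9}$ ends before $s_1$.
\item A tap of rank $j$ that is not flagged in $I_i$ equals $0$ throughout $I_i$ if $i<j$, and equals $1$ throughout $I_i$ if $i>j$.
\item From time $s_1$ on, every clock block has defect density at most $\delta/2$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\subsection{Comparison with autonomous clocks}

Apart from the $\zeta$ term and the pointers, turning on $x_{b,u}$ lowers the energy by $10B\cdot G_{b,u}$, where
\begin{equation}\label{eq:gain}
G_{b,u}=-1+20(\bar x_{b-1,u}-0.8)_++\sum_{u'\sim u}\Big[2\,\partial(\bar x_{b,u'}-0.6)_++20\,x_{b+1,u'}\,\partial(\bar x_{b,u'}-0.8)_+\Big].
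\end{equation}
Here $x_{T+1}\equiv0$, and $\partial$ is the difference between $x_{b,u}=1$ and $x_{b,u}=0$. Each such difference lies in $[0,1/d]$. By convexity, $G_{b,u}$ is nondecreasing in all other spins.

Let $x^{(k)}$ be the clock without pointers, with $\zeta=-1$ on the first $k$ spins of each block and $\zeta=+1$ on all others. Run it with the initial configuration and marks given by $\omega$. It is nondecreasing in $k$. A pointer changes the field on a tap by at most $2B$. So, by induction over the rings,
\begin{equation}\label{eq:sandwich}
x^-:=x^{(k)}\ \le\ x\ \le\ x^{(k+R)}=:x^+\qquad\text{at all times}.
\end{equation}
For either autonomous clock, let $\mu_b$ be the density of ones in block $b$. Let $\theta_b$ be the first time that $\mu_b\ge0.75$, with $\theta_0=0$.

\begin{claim}\label{cl:front}
Except with negligible probability, both $x^+$ and $x^-$ satisfy the following for all $b$. We have $1/5\le\theta_b-\theta_{b-1}\le4$. Before $\theta_{b-1}$, all but a fraction $\kappa$ of block $b$ is pushed to $0$. On $[\theta_b,s_2]$, all but a fraction $\kappa$ is pushed to $1$. In particular, $\mu_b\ge0.95$ on $[\theta_b+2,s_2]$.
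\end{claim}

\begin{proof}
By \eqref{eq:exp1}, all but a fraction $O(\lambda^2)$ of the local averages in a block are within $0.01$ of its density. By Markov's inequality, all but a fraction $O(\lambda^2)$ of the positions $u$ have this property at $99\%$ of their neighbors. So for all but a fraction $\kappa$ of the positions, \eqref{eq:gain} gives
\[
G_{b,u}\ge\tfrac12\quad\text{if }\mu_{b-1}\ge0.95\text{ or }\mu_b\ge0.7,
\qquad
G_{b,u}\le-\tfrac12\quad\text{if }\mu_{b-1}\le0.76\text{ and }\mu_b\le0.55.
\]
These spins are pushed, because $5B-2B\ge J$.

The proof of Claim~\ref{cl:drift} applies to each block of each autonomous clock. Initially $\mu_b\le0.51$, except with negligible probability. Before $\theta_{b-1}$ the second rule keeps $\mu_b\le0.51+2\kappa$, so it continues to apply. The bound on flips with $\vartheta=1$ then gives $\theta_b-\theta_{b-1}\ge1/5$.

After $\theta_b$, the first rule keeps $1-\mu_b(s)\le0.25e^{-(s-\theta_b)}+2\kappa$, so it too continues to apply. This gives $\mu_b\ge0.95$ from time $\theta_b+2$. The first rule then applies to block $b+1$, and $1-\mu_{b+1}(\theta_b+4)\le e^{-2}+2\kappa<0.25$. The last step also covers $b=0$.
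\end{proof}

\begin{claim}\label{cl:close}
Except with probability $O(\eps)$, we have $\theta_b^+\le\theta_b^-\le\theta_b^++3$ for all $b$.
\end{claim}

\begin{proof}
The first inequality follows from \eqref{eq:sandwich}. Fix all of $\omega$ except $k$, and let $V(k)=\int_0^{s_1}\sum_{b,u}x^{(k)}_{b,u}(s)\,ds$. This is nondecreasing in $k$, with values in $[0,NTs_1]$. Telescoping gives
\[
\mathbb E_k\big[V(k+R)-V(k)\big]=O(RTs_1).
\]
Suppose Claim~\ref{cl:front} holds and $\theta_b^->\theta_b^++3$. Then $\mu_b^+-\mu_b^-\ge0.2$ on $[\theta_b^++2,\theta_b^++3]$, so $V(k+R)-V(k)\ge N/5$. By Markov's inequality this has probability $O(RTs_1/N)=O(\eps)$.
\end{proof}

\subsection{Analysis of the taps}

\begin{proof}[Proof of Lemma~\ref{lem:clock}]
Put $\tau_i^\pm=\theta^\pm_{(i+1)L}$ for $i\le5D+10$, and continue both sequences in increments of $L$. Let $I_i=[\tau_i^+,\tau_{i+1}^+]$. Flag a tap of rank $j$ in window $i$ in two cases:
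\begin{itemize}
\item $i<j$, and the tap equals $1$ in $x^+$ at some time in $I_i$;
\item $i>j$, and the tap equals $0$ in $x^-$ at some time in $[\tau_i^--3,\tau_{i+1}^-]\cap[0,s_2]$.
\end{itemize}
If $x^+$ violates the conclusion of Claim~\ref{cl:drift} or~\ref{cl:front}, we set no flags of the first kind. We do the same for $x^-$ and the second kind. Item 2 now follows from \eqref{eq:sandwich} and Claims~\ref{cl:drift}, \ref{cl:front} and~\ref{cl:close}.

For item 1, consider a tap in block $b=(j+1)L+L/2$. An interval of the first kind lies in $[L/5,\theta^+_{b-1}]$. An interval of the second kind starts after $\theta_b^-+L/10-3$. By Claim~\ref{cl:drift}, the fraction of block $b$ that ever has the wrong value in the interval is at most $q'=e^{3-L/10}+O(\kappa L)$.

The process $x^+$ depends on the orderings only through the set of the first $k+R$ spins of each block. Given $k$, these sets, the initial configuration and the marks, the taps are sampled without replacement from these sets. The same holds for $x^-$ and the sets of the last $N-k$ spins. All of these sets have size at least $N/3$, and $R\le N/12$.

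So any $\ell$ pairs of one kind, with distinct taps, are all flagged with probability at most $(4q')^\ell$. At least half of any set of pairs are of one kind. It remains to choose $L$ and then $\kappa$ so that $4q'\le q^2$.
\end{proof}

\section{Relaxation Executes the Circuit}\label{sec:processor}

In this section we prove Lemma~\ref{lem:arrival}. We may assume $s_2\ge s_1+10L$, and that $\omega$ satisfies item 2 of Lemma~\ref{lem:clock}. \emph{Step} $t$ consists of the windows $I_{5t},\dots,I_{5t+4}$. Divide each window into $2^{30}+1$ equal slots. No cell has more than $2^{30}$ levels.

\subsection{The fault model}

A gate or reader in layer $t$ is \emph{regular} if the following hold during steps $t-3,\dots,t+2$:
\begin{itemize}
\item none of its taps is flagged;
\item no jump on its pointer or ports has a hot mark;
\item each of these jumps has a cold mark in every slot.
\end{itemize}
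It is \emph{good} if all nodes within distance $2$ of it in the circuit are regular. Let $F$ be the set of nodes that are not good. For the excluded values of $\omega$, put $F=\emptyset$.

\begin{claim}\label{cl:ls}
The set $F$ is $p$-local stochastic.
\end{claim}

\begin{proof}
Given $\omega$, the conditions on marks are independent for different nodes. They fail with probability $O(Le^{-J})+O(e^{-\Omega(L)})\le q$. Each node has at most $90$ relevant pairs (tap, window). By Lemma~\ref{lem:clock}, the irregular nodes therefore form a $91q$-local stochastic set.

A ball of radius $2$ has at most $43$ nodes. If $S\subseteq F$, choose an irregular node near each member of $S$. There are at most $43^{|S|}$ choices, and each gives at least $|S|/43$ distinct nodes. So it suffices that $43(91q)^{1/43}\le p$.
\end{proof}

\begin{claim}\label{cl:regular}
A regular node $g$ in layer $t$ is off throughout steps $t-2$ and $t-1$. If $g$ is a gate, then in addition:
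\begin{enumerate}
\item its gate cell has energy $0$ during these two steps;
\item it is on throughout steps $t+1$ and $t+2$;
\item at the end of step $t$, each of its output ports that leads to a regular node has trivial syndrome.
\end{enumerate}
\end{claim}

\begin{proof}
During steps $t-3,\dots,t-1$ the field is $B$, which pushes the pointer to $0$. The pointer is thus off after the first slot, and stays off. The gate cell is then active whatever the other pointers do. Its energy cannot rise, since that would be a steep jump. Cold marks lower it in every slot until it is $0$.

From $I_{5t+4}$ to the end of step $t+2$ the field is $-B$. So the gate is on after the first slot of $I_{5t+4}$, and stays on. A regular successor is off during step $t$. The port leading to it is therefore an idle cell for the rest of $I_{5t+4}$, and it relaxes in the same way.
\end{proof}

\subsection{Analysis}

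Fix $\omega$ and the initial vector $\phi$. A \emph{record} lists the times and types $(P,\nu)$ of the jumps outside the clock. The clock updates are then deterministic functions of the spins. So a record $r$ has a Kraus operator $\mathsf K_r$, and its probability density is $\|\mathsf K_r\phi\|^2$. This operator is a product over consecutive time intervals. We let each factor begin with the projector onto the current label space. We identify each wire with the logical qubit of the output port from which it starts.

\begin{claim}\label{cl:step}
The Kraus operator of step $t\le D$ has the form
\begin{equation}\label{eq:form}
\Big(\bigotimes_{g\text{ in layer }t,\ g\notin F}U_g\Lambda_g\Big)\otimes\mathsf K'.
\end{equation}
Here $U_g$ maps the input wires of $g$ to its output wires, with $U_g=\ket0$ for a preparation. The operator $\mathsf K'$ maps the remaining tensor factors before the step to the remaining ones after it. Each $\Lambda_g$ is a product of diagonal one-qubit operators, and for $t<D$ it acts only on wires that come from preparations.

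In step $D+1$ the same form holds, with a factor $\ket a\bra a$ for each good reader, for some $a\in\{0,1\}$. During this step its read cell has value $a$ whenever it is active, and it is active throughout $I_{5D+7}$. The reader is off at the end of the step.
\end{claim}

\begin{proof}
Let $g$ be a good gate. Let $\mathsf P_g$ consist of its ports and the output ports that lead to it. By Claim~\ref{cl:regular}, its predecessors and their predecessors are on throughout the step. Its successors and their successors are off. So $\mathsf P_g$ remains a union of active cells, and these start with energy $0$. The sets $\mathsf P_g$ of one layer are disjoint.

Consider first the jumps. While these cells have energy $0$, a Pauli on $\mathsf P_g$ changes a syndrome. It is steep, so it does not occur. The gate cannot turn on in $I_{5t}$, where its field is at least $J$.

In $I_{5t+1}$ and $I_{5t+2}$ the field is $\pm J$, so a pointer flip that excites a cell is steep. The only possible flips are between labels in which these cells have energy $0$. For a gate with $\ell\le3$ inputs,
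\[
(\bra\Phi\otimes1)\big(\ket\chi\otimes(1\otimes U_g)\ket\Phi\big)=2^{-\ell}U_g\ket\chi .
\]
So the forward flip acts as a multiple of $U_g$, and the backward flip as a multiple of $U_g^\dagger$. In $I_{5t+2}$ the field is $-J$. The forward flip then has probability at least $4^{-3}/2\ge c_0$ per ring, so the gate is on by the end of this window. From $I_{5t+2}$ on, the backward flip is steep. The jumps therefore compose to a multiple of $U_g$.

Consider next the no-jump generator. The terms $P_\nu^\dagger P_\nu$ that touch $\mathsf P_g$ come from its ports, from $c_g$, and from the pointers adjacent to $g$. By Claim~\ref{cl:labels} they are scalars, except those from the pointer of a preparation or a reader, which are diagonal. An adjacent preparation contributes to $\Lambda_g$. So does an adjacent reader, because $U_g=1$ in layer $D$. If $g$ is itself a preparation, its own terms act on $\ket0$ as scalars. All other terms and jumps act trivially on $\mathsf P_g$. This proves \eqref{eq:form}.

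For a good reader, the output port keeps a trivial syndrome for the same reason, and the term from its predecessor's pointer is a scalar. Every remaining operator that acts on the port is diagonal on the logical qubit. The reader turns on by the end of $I_{5D+6}$, which projects onto some $\ket a$. It stays on in $I_{5D+7}$, and turns off by the end of $I_{5D+9}$.
\end{proof}

\begin{claim}\label{cl:output}
Except with probability $O(\eps)$, in each group $i$ all but $\eta M$ readers are good and read the value $w_i$.
\end{claim}

\begin{proof}
Call a record \emph{misleading} if, for some benign set $F$, its Kraus operators have the form in Claim~\ref{cl:step} and a reader outside $E(F)$ reads a wrong value. This is a property of the record and not of the marks. By Claim~\ref{cl:ls} and Lemma~\ref{lem:ft}, it suffices to show that misleading records have probability at most $\eps$.

An operator of the form \eqref{eq:form} with $t<D$ propagates supports as the $F$-faulty circuit does. That is, if the incoming wires are supported within the support of $\varrho_{t-1}(F)$, then the outgoing wires are supported within that of $\varrho_t(F)$. Indeed, $\varrho_t(F)$ places no restriction on the outputs of gates in $F$, and $\mathsf K'$ cannot enlarge the support on the other wires. The $\Lambda_g$ do not enlarge it either, since a wire from a preparation is a tensor factor $\ket0\bra0$ or $1/2$ of $\varrho_{t-1}(F)$. The same holds for the circuit with $Q$ inserted.

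Split a misleading record $r=(r',r'')$ at the end of step $t_0$. By Lemma~\ref{lem:ft}(2),
\[
\|(1-Q)\mathsf K_{r'}\phi\|^2\le\eps\|\mathsf K_{r'}\phi\|^2 .
\]
Now propagate the vector $Q\mathsf K_{r'}\phi$. By Lemma~\ref{lem:ft}(3), each wire of group $i$ outside $E(F)$ enters layer $D$ in the state $\ket{w_i}$. Only diagonal operators act on these wires afterwards, and one of them is projected onto the opposite value. Hence $\mathsf K_{r''}Q\mathsf K_{r'}\phi=0$.

For each $r'$ we have $\int\mathsf K_{r''}^\dagger\mathsf K_{r''}\,dr''\le1$. Integrating over misleading records, and then over their prefixes, gives
\[
\int\|\mathsf K_{r''}\mathsf K_{r'}\phi\|^2\,dr
=\int\|\mathsf K_{r''}(1-Q)\mathsf K_{r'}\phi\|^2\,dr
\le\int\|(1-Q)\mathsf K_{r'}\phi\|^2\,dr'\le\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:arrival}]
Lemma~\ref{lem:clock} covers the clock blocks. Fix a memory block $i$, and assume the conclusion of Claim~\ref{cl:output}.

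We first consider its readers. In each window after step $D+1$, at most $\eta M$ of their taps $a_3$ are flagged, except with probability $2^Mq^{\eta M}$, which is negligible. A reader with $a_3=1$ has field at least $B$, and is pushed to $0$. At most $\eta M$ readers are on at the end of step $D+1$. By Claim~\ref{cl:drift}, at most $3\eta M$ are on at any later time up to $s_2$. So from the start of step $D+1$, at most $3\eta M$ spins of the block have a read cell that favors the wrong value at any one time.

During $I_{5D+7}$, all but $\eta M$ spins of the block are pushed to $w_i$, because $10J-9J=J$. At the end of this window, the defect density is at most $e^{-L/5}+\eta+\kappa\le2\eta$.

Afterwards, suppose the density is at most $\delta$. By \eqref{eq:exp2} and Claim~\ref{cl:mem}, all but a fraction $3\eta+\delta/20$ of the block is pushed to $w_i$. By Claim~\ref{cl:drift}, the density then stays below $5\eta+\delta/20+\kappa<\delta/2$ until time $s_2$.
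\end{proof}

\section{The Gibbs State and Mixing within Its Phase}\label{sec:gibbs}

The results of this section hold for every layout. In $\rho_\beta$, a spin configuration $\xi$ has probability $\pi(\xi)\propto e^{-\Psi(\xi)}$, where
\[
\Psi=H_{\rm mem}+H_{\rm clock}+\sum_gc_gf_g-\sum_{\text{active cells}}\log Z_{\rm cell}.
\]
Given $\xi$, the active cells are in a product of their own Gibbs states. Their partition functions satisfy $1\le Z_{\rm cell}\le2^{30}$. Call two spins adjacent if they share a term of $\Psi$. The maximum degree $\Delta$ of this graph does not depend on $J$.

\subsection{Concentration}

\begin{proof}[Proof of Lemma~\ref{lem:static}]
Let $\xi^A$ be the configuration with defect set $A$. We claim that
\begin{equation}\label{eq:linear}
\Psi(\xi^A)-\Psi(\xi^\emptyset)\ge\alpha J|A|/2 .
\end{equation}
Create the pointer defects first. With all taps on, each costs $B$ in the field terms. Next create the clock defects. Each square bracket in $H_{\rm clock}$ exceeds its value at $x\equiv1$ by at least $3(1-x_{b,u})$, so they cost at least $30B-2B$ each. Memory defects cost at least $\alpha J$ each, by Claim~\ref{cl:mem}. Each flip changes the logarithmic terms by an amount bounded independently of $J$. This proves \eqref{eq:linear}.

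If $A$ is a union of connected components of the defect set, removing it lowers $\Psi$ by exactly the left side of \eqref{eq:linear}. So this event has probability at most $e^{-\alpha J|A|/2}$. Given $S$, there are at most $2^{\Delta k}$ sets $A\supseteq S$ of size $k$ all of whose components meet $S$. For large $J$ it follows that
\[
\pi(\text{all spins of }S\text{ are defects})\le\sum_{k\ge|S|}\big(2^\Delta e^{-\alpha J/2}\big)^k\le4^{-|S|/\delta}.
\]
Take a union bound over the subsets of density more than $\delta$ in each block. It gives $\pi(\Omega^c)\le(K+T)2^{-M}$.
\end{proof}

\subsection{A chain of local resets}

We work with operators that are diagonal in the spins and supported on $\Omega$. We use the norm $\|Y\|_\sigma=\|\sigma^{1/4}Y\sigma^{1/4}\|_2$ and its inner product.

Fix a spin $v$ and the values of all other spins. Let $\mathsf P_v$ be the ports of the cells whose terms involve $v$ and which are active for some value of $v$. This set has bounded size, and it is a union of active cells for either value of $v$. So the conditional state of $\sigma$ is a product between $\{v\}\cup\mathsf P_v$ and the rest.

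Let $\mathcal R_v$ be the channel that discards $\{v\}\cup\mathsf P_v$ and prepares its conditional state afresh. Its adjoint $\mathcal R_v^\dagger$ is an orthogonal projection. Under the generator $\mathcal R=\sum_v(\mathcal R_v-\mathrm{id})$, the spins follow the heat-bath dynamics of $\pi$ conditioned on $\Omega$.

\begin{claim}\label{cl:reset}
The spectral gap of $\mathcal R$ is $\Omega(1/\log n)$.
\end{claim}

\begin{proof}
For a set $A$ of spins, let $\Gamma(A)$ consist of:
\begin{itemize}
\item the memory spins with more than a tenth of their expander neighbors in $A$;
\item the clock spins $(b,u)$ with more than a tenth of the spins $(b-1,u')$, $u'\sim u$, in $A$;
\item the pointers with a tap in $A$.
\end{itemize}
Suppose $A$ contains all defects and $v\notin\Gamma(A)$. By Claim~\ref{cl:mem}, \eqref{eq:gain} and the definition of $f_g$, an update leaves $v$ a defect with probability at most $e^{-J}$.

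Give pointers weight $1/20$, and other spins weight $1$. Suppose $A$ has density at most $4\delta$ in every block. By \eqref{eq:exp2}, $\Gamma(A)$ has density at most $\delta/5$ in every block. Since each tap serves at most one pointer, also
\begin{equation}\label{eq:wt}
\wt(\Gamma(A))\le\wt(A)/10 .
\end{equation}

Run two copies of the spin dynamics with the same rings and marks. An update produces a defect when its mark is below the conditional probability of a defect. Divide time into periods of length $J/2$. Let $A_j$ be the set of spins that are defects in either copy at some time in period $j$. Let $U_j$ be the set of spins that have no ring in period $j$, or have a mark below $e^{-J}$ in it. The events $v\in U_j$ are independent, with probability $\upsilon\le e^{-J/2}+Je^{-J}$.

Join $(v,j)$ to $(v',j')$ if $|j-j'|\le1$ and the spins are equal or adjacent. Consider $j^*=O(\log n)$ periods. With probability at least $0.9$, the following hold.
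\begin{enumerate}
\item[(i)] Each $U_j$ has density at most $\delta/10$ in every block.
\item[(ii)] Every connected set of $k\ge\log n$ points has at most $k/40$ points $(v,j)$ with $v\in U_{j-1}\cup U_j$.
\item[(iii)] Every spin rings at least once.
\end{enumerate}
For (ii), there are at most $nj^*2^{3(\Delta+1)k}$ such sets, and each fails with probability at most $2^{2k}\upsilon^{k/80}$.

A spin outside $U_j$ can become a defect in period $j$ only if it lies in $\Gamma$ of the current defects. While the defects seen so far in the period have density at most $4\delta$ in every block, their density is thus at most $2\delta+\delta/10+\delta/5$. So $A_j$ has density at most $4\delta$ in every block.

The defects at the end of period $j$ lie in $U_j\cup\Gamma(A_j)$. Hence, for $j\ge2$,
\begin{equation}\label{eq:cover}
A_j\subseteq U_{j-1}\cup U_j\cup\Gamma(A_{j-1})\cup\Gamma(A_j).
\end{equation}
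These sets have density at most $0.6\delta$. From period $2$ on, the constraint $\Omega$ is therefore inactive, and an update depends only on adjacent spins.

Suppose the copies disagree at $v$ at the end of period $j^*$. Let $\mathcal C_i$ be the component of $(v,j^*)$ in $\{(u,j):u\in A_j,\ i\le j\le j^*\}$. An update can produce a disagreement only next to another one, and every disagreement is a defect in one copy. Tracing back in time gives $|\mathcal C_i|>j^*-i$ for $i\ge2$.

Let $3\le i\le j^*-\log n$. The defects that place a point of $\mathcal C_i$ in $\Gamma(A_{j-1})$ or $\Gamma(A_j)$ are adjacent to it, so they lie in $\mathcal C_{i-1}$. By \eqref{eq:cover}, \eqref{eq:wt} and (ii),
\[
\wt(\mathcal C_i)\le\frac{|\mathcal C_i|}{40}+\frac{\wt(\mathcal C_{i-1})}5\le\frac{\wt(\mathcal C_i)}2+\frac{\wt(\mathcal C_{i-1})}5 .
\]
Thus $\wt(\mathcal C_{i-1})\ge\frac52\wt(\mathcal C_i)$. If $j^*$ is a large enough multiple of $\log n$, this contradicts $\wt(\mathcal C_2)\le nj^*$. So the spins of the two copies agree.

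It remains to consider the ports. Call a port fresh if its active cell is in its Gibbs state and in a product with everything else. An update prepares whole cells, so fresh ports stay fresh. An update of $c_g$ makes all ports of $g$ fresh. By (iii), the two copies end in the same quantum state. Hence $e^{s\mathcal R}$ contracts trace distances by a factor $0.1$ for some $s=O(\log n)$. Since $\mathcal R^\dagger$ is self-adjoint, the claim follows.
\end{proof}

\subsection{Comparison with the Davies generator}

\begin{proof}[Proof of Lemma~\ref{lem:mixing}]
Let $\Pi_\Omega$ project onto $\Omega$, and put $\tilde P=\Pi_\Omega P\Pi_\Omega$. Since $\Pi_\Omega$ commutes with $H$, the generator $\cL^\Omega$ is the Davies generator of $H$ on this subspace, with jumps $\tilde P$. It satisfies detailed balance with respect to $\sigma$. Its Dirichlet form is \cite[Section~5]{CM17}
\[
\mathcal E(Y)=\frac14\sum_{P,\nu}\sqrt{\gamma(\nu)\gamma(-\nu)}\;\big\|[\tilde P_\nu,Y]\big\|_\sigma^2 .
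\]
Each $\tilde P$ has $O(1)$ frequencies, all bounded. By Cauchy--Schwarz,
\begin{equation}\label{eq:dirichlet}
\sum_P\big\|[\tilde P,Y]\big\|_\sigma^2=O(\mathcal E(Y)).
\end{equation}
For the same reason, $\sigma^{\pm1/4}\tilde P\sigma^{\mp1/4}=\sum_\nu e^{\mp\nu/4}\tilde P_\nu$ is bounded. So multiplication by $\tilde P$ on either side is bounded in $\|\cdot\|_\sigma$. The same holds for a bounded function of the spins, which commutes with $\sigma$ and with $Y$.

The channel $\mathcal R_v$ has $O(1)$ Kraus operators $\mathsf K$. Each is a sum of $O(1)$ terms, and each term is a bounded function of the spins times a product of $O(1)$ jumps $\tilde P$ near $v$. We have $Y-\mathcal R_v^\dagger Y=\sum_{\mathsf K}\mathsf K^\dagger[\mathsf K,Y]$. The Leibniz rule then gives
\[
\|Y-\mathcal R_v^\dagger Y\|_\sigma^2\le O(1)\sum_{P\text{ near }v}\big\|[\tilde P,Y]\big\|_\sigma^2 .
\]
The sum of the left side over $v$ is the Dirichlet form of $\mathcal R$. By \eqref{eq:dirichlet} and Claim~\ref{cl:reset}, $\cL^\Omega$ has a gap $g=\Omega(1/\log n)$ on operators diagonal in the spins. The usual $\chi^2$ bound \cite{TKRWV10} gives
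\[
\big\|e^{s\cL^\Omega}[\rho]-\sigma\big\|_1\le\|\sigma^{-1}\|^{1/2}e^{-gs}.
\]
Finally, $\|\sigma^{-1}\|\le2^ne^{2\|H\|}=e^{O(n)}$.
\end{proof}

\section{Quantum Advantage at Bounded Degree}\label{sec:final}

We now combine the three lemmas of the introduction.

\begin{theorem}[General version of Theorem~\ref{thm:main}]\label{thm:general}
Fix $\beta>0$ and an $\mathsf{NP}$ relation. Consider a set of instances, each with a unique witness, on which a polynomial-time quantum algorithm finds the witness with probability at least $2/3$. Given such an instance of length $m$ and $\eps\in(0,1)$, a randomized algorithm outputs in time $\poly(m/\eps)$ a commuting Hamiltonian on $n$ qubits. It has bounded locality and degree, terms of norm $O(1/\beta)$, and two properties.
\begin{enumerate}
\item \emph{Thermalizing.} With probability at least $1-\eps$, there is an operator $0\le W\le1$ with $\Tr W\le\eps2^n$ such that, for every state $\rho$ and every $s\ge s_2=O(n\log n)$,
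\[
\tfrac12\big\|e^{s\cL}[\rho]-\rho_\beta\big\|_1\le\Tr[W\rho]+\eps .
\]
\item \emph{Classically Intractable.} With probability $1-2^{-n^{\Omega(1)}}$, a computational-basis sample of $\rho_\beta$ can be efficiently decoded into the witness. Hence a polynomial-time classical sampler with total variation error at most $1-1/\poly(n)$ yields a polynomial-time randomized algorithm for the search problem.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H$ be the Hamiltonian of Section~\ref{sec:ham}, divided by $\beta$.

\paragraph{Classical Intractability.}
For a configuration in $\Omega$, the majorities of the memory blocks equal $w$, and $w$ gives the witness. By Lemma~\ref{lem:static}, a sampler with the stated error lands in $\Omega$ with inverse-polynomial probability. Run it polynomially many times and check each candidate witness.

\paragraph{Thermalization.}
Let $s_2-s_1$ be the time given by Lemma~\ref{lem:mixing}, and assume it is at least $n$. For a spin $v$, conjugation by $Z_v$ commutes with every term of $\cL$, and the $Z_v$ jump dephases $v$ at rate $1/2$. Dephasing all spins of $\rho$ at the start therefore changes the state at time $s_2$ by at most $ne^{-s_2/2}$ in trace distance.

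After this dephasing, the spins have a classical trajectory. The probability that it fails to lie in $\Omega^\circ$ throughout $[s_1,s_2]$ is linear in $\rho$. Write it as $\Tr[W\rho]$. By Lemma~\ref{lem:arrival}, the mean of $2^{-n}\Tr W$ over the layout is $O(\eps)$.

No jump from $\Omega^\circ$ leaves $\Omega$. So $\cL$ and $\cL^\Omega$ have the same Kraus operators on trajectories that stay in $\Omega^\circ$. The state at time $s_2$ is thus within $\Tr[W\rho]$ of $e^{(s_2-s_1)\cL^\Omega}[\rho']$, for some state $\rho'$ that is diagonal in the spins and supported on $\Omega$. By Lemmas~\ref{lem:mixing} and~\ref{lem:static}, the latter is negligibly far from $\rho_\beta$. The distance to $\rho_\beta$ does not increase after $s_2$.

Finally, run the construction with a small multiple of $\eps^2$ in place of $\eps$, and apply Markov's inequality to the layout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
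The sorted list of prime factors is a unique witness. It can be checked in polynomial time \cite{AKS04} and found by Shor's algorithm. Apply Theorem~\ref{thm:general} with error $\eps^2/2$. The mean of $\bra\phi W\ket\phi$ over any orthonormal basis is $2^{-n}\Tr W$, so Markov's inequality gives the statement about basis states. The generator $\cL$ is a sum of $O(n)$ bounded local terms, so a quantum computer simulates it in polynomial time \cite{KBGKE11}.
\end{proof}

\begin{remark}[Worst-case mixing]\label{rem:worst}
Suppose these Hamiltonians mixed in polynomial time from every state. Then $\cL$ would have an inverse-polynomial gap. On functions of the spins, its Dirichlet form is that of a chain of single flips with rates at most $1$. The heat-bath rates of $\pi$ are bounded below by a constant. So the classical heat-bath dynamics of $\pi$ would also have an inverse-polynomial gap. Since $\Psi$ is efficiently computable, it would factor integers.
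\end{remark}

\begin{remark}[Arbitrary initial states]\label{rem:heat}
Keep $H$ fixed and set $\beta=0$ in \eqref{eq:davies}. The proof of \eqref{eq:dirichlet}, applied without the restriction to $\Omega$, compares this generator with single-qubit depolarizing noise, so it has a constant gap. Time $O(n)$ at infinite temperature therefore brings any state within $2^{-n}$ of the maximally mixed one. Heating once and then cooling prepares $\rho_\beta$ from every initial state.
\end{remark}

\end{document}
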